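\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\St}{\operatorname{St}}
\newcommand{\EL}{\operatorname{EL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\disp}{\operatorname{disp}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fuc}{(F_{\mathcal{E}_{uc}})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Banach fixed point property for Steinberg groups]{A short proof of the Banach fixed point property for Steinberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Oppenheim proved that a Steinberg group of rank at least two over a finitely generated commutative ring, not of type $C_2$, fixes a point whenever it acts by affine isometries on a uniformly convex Banach space. We give a short self-contained proof of this theorem. The idea is to rescale the ring together with the action. In the limit, the approximate averages of the original proof become projections, and a product of four of them yields a fixed point for a root subgroup.
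\end{abstract}

\maketitle

\section{Introduction}

A Banach space is \emph{uniformly convex} if for each $\varepsilon\in(0,2]$ there is $\delta(\varepsilon)\in(0,1]$ such that $\|\frac{v+w}{2}\|\le 1-\delta(\varepsilon)$ for all unit vectors $v,w$ with $\|v-w\|\ge\varepsilon$. A group has \emph{property $\Fuc$} if each of its actions by affine isometries on such a space has a fixed point. For countable groups, the same condition for Hilbert spaces alone is Kazhdan's property (T).

Bader, Furman, Gelander and Monod \cite{BFGM} conjectured that higher rank simple groups over local fields have property $\Fuc$. This was proved by Lafforgue \cite{Laf} and Liao \cite{Liao} over non-Archimedean fields, by Oppenheim \cite{Opp22} for $\SL_n(\mathbb R)$ with $n\ge4$, and by de Laat and de la Salle \cite{LS} in the remaining cases. Over finitely generated commutative rings, property (T) is due to Shalom \cite{Sha} and Vaserstein \cite{Vas} for $\EL_n$, to Ershov and Jaikin-Zapirain \cite{EJ} for $\St_n$, and to Ershov, Jaikin-Zapirain and Kassabov \cite{EJK} for general root systems. Our subject is the following theorem of Oppenheim \cite[Theorem 1.1]{Opp23}.

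\begin{theorem}\label{main}
Let $\Phi\ne C_2$ be a reduced irreducible crystallographic root system of rank at least $2$, and let $R$ be a finitely generated commutative unital ring. Then the Steinberg group $\St_\Phi(R)$ and the elementary Chevalley group $\EL_\Phi(R)$ have property $\Fuc$.
\end{theorem}

The proof in \cite{Opp23}, which is the only earlier one we know of, averages over finite boxes of polynomials in six root subgroups and shows that these averages form a Cauchy sequence. Boxes are not subgroups, so every step produces an error term, which must be weighed against word length estimates. We first pass to a limit in which the boxes \emph{are} subgroups. These error terms and word length estimates then disappear, and the only estimate left is $N\theta^N\to0$ for $\theta<1$. The price is that we obtain no explicit sequence of averages converging to a fixed point. The proof has three components.

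\subsection{Relative fixed point property}

The limit ring will have the following structure.

\begin{definition}\label{filt}
A \emph{divisible filtration} of a commutative unital ring $A$ is an increasing family of additive subgroups $(A_a)_{a\in[0,\infty)}$ with union $A$, together with an integer $M\ge1$, such that for all real $a,c\ge0$:
\begin{enumerate}
\item if $u\in A_a$ and $v\in A_c$, then $uv\in A_{a+c}$;
\item every element of $A_{a+c}$ is a sum of $M$ such products $uv$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{relative}
Let $A$ be a ring with a divisible filtration, and let $\St_{A_2}(A)$ act by affine isometries on a uniformly convex Banach space. If all the subgroups $x_{ij}(A_a)$ have bounded orbits, then $x_{13}(A)$ has a fixed point.
\end{theorem}

The fixed point is $P_{12}P_{13}P_{23}P_{21}\xi$, where $\xi$ is any point and $P_{ij}$ is the average over $x_{ij}(A_1)$. Two ideas in the proof come from Oppenheim \cite{Opp22,Opp23} and de Laat and de la Salle \cite{LS}. The first is to multiply averages in the cyclic order of the roots. The second is to iterate a gain from uniform convexity along interlaced scales of a Heisenberg group. Our \S\ref{sec-heis} is a version for subgroups of the estimates in \cite[\S5]{Opp22}, \cite[\S4.1]{LS} and \cite[\S3]{Opp23}.

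\subsection{Synthesis}

The second component passes from the root subgroups to the whole group.

\begin{theorem}\label{synthesis}
Let $\Phi$ be a reduced irreducible crystallographic root system of rank at least $2$, and let $R$ be any commutative unital ring. Let $\St_\Phi(R)$ act by affine isometries on a uniformly convex Banach space. If every root subgroup has bounded orbits, then $\St_\Phi(R)$ has a fixed point.
\end{theorem}

The proof minimizes the distance between the fixed sets of two opposite unipotent radicals. This method is due to Shalom \cite{Sha} and Mimura \cite{Mim1,Mim2}, and was extended to general root systems in \cite[\S\S6--7]{Opp23}. Our version concerns a single action and does not need finite generation, which allows us to apply it to the limit ring. It uses only the simple roots, in place of a graph of Borel sets.

\subsection{Rescaling}

The third component links the first two. From a fixed-point-free action of $\St_{A_2}(\Z[t_1,\dots,t_m])$ we build a fixed-point-free action that satisfies the hypotheses of Theorem \ref{relative}. Together with Theorem \ref{synthesis}, this is a contradiction. We use the Gromov--Schoen rescaling argument (see \cite{Sta}), but with a growing sequence of generating sets, so that the ring changes in the limit. This step and the four-term product above are the main new points. The final passage from $A_2$ to other root systems uses the commutator arguments of \cite{EJK} and \cite[\S5.3]{Opp23}, which we reproduce.

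\medskip
\noindent\textbf{Structure of this paper.}
Standard facts are collected in \S\ref{sec-prelim}. Heisenberg groups are treated in \S\ref{sec-heis}, and Theorems \ref{relative} and \ref{synthesis} are proved in \S\ref{sec-rel} and \S\ref{sec-syn}. The rescaling is carried out in \S\ref{sec-scale}, and Theorem \ref{main} is deduced in \S\ref{sec-main}.

\section{Preliminaries}\label{sec-prelim}

Rings are commutative and unital, and groups are discrete. The letter $E$ denotes a real uniformly convex Banach space with modulus $\delta$. All actions on $E$ are by affine isometries.

\subsection{Affine isometric actions}

Let $\Gamma$ act on $E$ with linear part $\pi$, so that $g\xi-g\eta=\pi(g)(\xi-\eta)$. We say \emph{fixed} for the affine action and \emph{invariant} for $\pi$. For $S\subseteq\Gamma$, put
\[
\disp_S(\xi)=\sup_{g\in S}\|g\xi-\xi\|.
\]
Then $\disp_{ST}\le\disp_S+\disp_T$ and $\disp_S(\xi)\le\disp_S(\eta)+2\|\xi-\eta\|$. We call $S$ \emph{bounded} if $\disp_S$ is finite at one point, and hence at all points. Finite sets and subgroups with a fixed point are bounded. So are inverses, finite unions and finite products of bounded sets.

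Let $H<\Gamma$ be a bounded nilpotent subgroup, and choose a two-sided invariant mean $\mu$ on $H$. Since $E$ is reflexive, the weak integral
\[
P_H\xi=\int_H h\xi\,d\mu(h)
\]
defines an affine map $P_H:E\to E$. Its linear part is $p_H=\int_H\pi(h)\,d\mu(h)$, which has norm at most $1$. The following properties hold for $P_H$, and likewise for $p_H$ and $\pi$.
\begin{enumerate}
\item[(P1)] The point $P_H\xi$ is $H$-fixed and lies in the closed convex hull of $H\xi$. In particular, $\|P_H\xi-\xi\|\le\disp_H(\xi)$.
\item[(P2)] We have $P_Hh=P_H$ for $h\in H$. Hence, by (P1), $P_HP_{H'}=P_H$ for $H'<H$.
\item[(P3)] A continuous affine map that commutes with $H$ commutes with $P_H$. Hence, if $H'$ is a bounded nilpotent subgroup commuting with $H$, then $P_H$ commutes with $H'$ and with $P_{H'}$.
\end{enumerate}

The next lemma is the usual substitute for a minimum; compare \cite[Lemma 3.3]{Sta}.

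\begin{lemma}\label{select}
Let $(\mathcal Y,d)$ be a non-empty complete metric space, let $F:\mathcal Y\to(0,\infty)$ be continuous, and let $n\ge2$. There is $y\in\mathcal Y$ such that $F(y')\ge(1-\frac1n)F(y)$ whenever $d(y,y')\le nF(y)$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence $(y_k)$ with $F(y_{k+1})<(1-\frac1n)F(y_k)$ and $d(y_k,y_{k+1})\le nF(y_k)$. It is Cauchy, and $F$ vanishes at its limit.
\end{proof}

\subsection{Steinberg groups over rings}

Let $\Phi$ be a reduced irreducible crystallographic root system of rank at least $2$. The group $\St_\Phi(R)$ has generators $x_\alpha(r)$, for $\alpha\in\Phi$ and $r\in R$. The relations are $x_\alpha(r)x_\alpha(s)=x_\alpha(r+s)$ and, for $\beta\ne-\alpha$, the Chevalley commutator formula
\[
[x_\alpha(r),x_\beta(s)]=\prod_{i,j\ge1,\ i\alpha+j\beta\in\Phi}x_{i\alpha+j\beta}\bigl(C^{\alpha\beta}_{ij}r^is^j\bigr).
\]
The factors are ordered by increasing $i+j$, and the integers $C^{\alpha\beta}_{ij}$ are given in \cite[\S5.2]{Car}. The \emph{root subgroups} are $K_\alpha=x_\alpha(R)$. The group $\EL_\Phi(R)$ is a quotient of $\St_\Phi(R)$.

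In type $A_2$ we write the generators as $x_{ij}(r)$, with $1\le i\ne j\le3$. For $\{i,j,k\}=\{1,2,3\}$, the commutator relations say that $K_{ik}$ commutes with $K_{ij}$ and $K_{jk}$, and that $[x_{ij}(r),x_{jk}(s)]=x_{ik}(rs)$.

We use one standard consequence of the relations \cite[\S3]{Ste}. If $s_\beta$ is the reflection in $\beta$ and $w_\beta=x_\beta(1)x_{-\beta}(-1)x_\beta(1)$, then
\begin{equation}\label{weyl}
w_\beta K_\gamma w_\beta^{-1}=K_{s_\beta\gamma}\qquad(\beta,\gamma\in\Phi).
\end{equation}
In particular, root subgroups for roots of equal length are conjugate.

\section{Action of Heisenberg groups on uniformly convex Banach spaces}\label{sec-heis}

In this section and the next, we assume the hypotheses of Theorem \ref{relative}. Write $K_{ij}^a=x_{ij}(A_a)$, and let $P_{ij}^a$ be the average over this bounded abelian group.

Fix $\{i,j,k\}=\{1,2,3\}$. Let $(X,Y)$ be the pair $K_{ij},K_{jk}$, \emph{in either order}, and let $Z=K_{ik}$. We use the notation $X^a$, $P_X^a$, $p_X^a$ accordingly, and likewise for $Y$ and $Z$. The group $Z$ commutes with $X$ and $Y$. By Definition \ref{filt}, the commutators $[x,y]$ with $x\in X^a$ and $y\in Y^c$ lie in $Z^{a+c}$, and every element of $Z^{a+c}$ is a product of $M$ of them. Put
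\[
\theta=1-\delta\bigl(\tfrac1{3M}\bigr)<1.
\]

\begin{lemma}\label{gain}
Let $a,c\ge0$. If $w\in E$ is $Y^c$-invariant and $p_Z^{a+c}w=0$, then $\|p_X^aw\|\le\theta\|w\|$.
\end{lemma}

\begin{proof}
We may assume $\|w\|=1$. Let $\kappa=\sup_{x\in X^a}\|\pi(x)w-w\|$. Under $\pi$, a commutator $[x,y]$ as above moves $w$ by at most $2\kappa$, so each element of $Z^{a+c}$ moves $w$ by at most $2M\kappa$. By (P1),
\[
1=\|w-p_Z^{a+c}w\|\le2M\kappa.
\]
Thus $\|\pi(x)w-w\|\ge\frac1{3M}$ for some $x\in X^a$. By (P2) and uniform convexity,
\[
\|p_X^aw\|=\Bigl\|p_X^a\,\frac{w+\pi(x)w}2\Bigr\|\le\theta.\qedhere
\]
\end{proof}

Since the filtration is divisible, this gain can be repeated as many times as we wish within a unit interval of levels.

\begin{theorem}\label{heis}
Let $a,c\ge1$ and $b=a+c-1$. Let $N\ge1$ be an integer and $\varepsilon=1/N$. Then for every $\xi\in E$,
\[
\bigl\|P_X^aP_Z^bP_Y^c\xi-P_X^aP_Z^{b+\varepsilon}P_Y^c\xi\bigr\|\le2\theta^N\disp_{Z^{b+\varepsilon}}(\xi).
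\]
\end{theorem}

\begin{proof}
The left side is $\|p_X^aw\|$, where
\[
w=P_Z^bP_Y^c\xi-P_Z^{b+\varepsilon}P_Y^c\xi=p_Y^c\bigl(P_Z^b\xi-P_Z^{b+\varepsilon}\xi\bigr).
\]
By (P1) and (P2), $w$ is invariant under $Y^c$ and $Z^b$, it satisfies $p_Z^{b+\varepsilon}w=0$, and $\|w\|\le2\disp_{Z^{b+\varepsilon}}(\xi)$.

For $0\le l\le N$, put
\[
a_l=a-1+l\varepsilon,\qquad c_l=c-l\varepsilon,\qquad w_l=p_X^{a_l}w.
\]
Let $x\in X^{a_l}$ and $y\in Y^{c_l}$. Since $a_l+c_l=b$, we have $yx=xyz$ with $z\in Z^b$, and therefore $\pi(y)\pi(x)w=\pi(x)w$. By (P1), it follows that $w_l$ is $Y^{c_l}$-invariant. Also $p_Z^{b+\varepsilon}w_l=0$, by (P3).

For $l<N$ we have $w_{l+1}=p_X^{a_{l+1}}w_l$ and $a_{l+1}+c_l=b+\varepsilon$. Lemma \ref{gain} therefore gives $\|w_{l+1}\|\le\theta\|w_l\|$. Hence $\|p_X^aw\|=\|w_N\|\le\theta^N\|w_0\|\le\theta^N\|w\|$.
\end{proof}

\section{Relative fixed point property}\label{sec-rel}

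\begin{proof}[Proof of Theorem \ref{relative}]
Fix $\xi\in E$. For $b,b'\ge1$, define
\[
\eta(b,b')=P_{12}^1\,P_{13}^b\,P_{23}^{b'}\,P_{21}^1\,\xi.
\]
We show that each of the two middle levels can be used to raise the other. Fix an integer $B\ge2$ and let
\[
C=2\disp_{K_{13}^B}(P_{21}^1\xi)+2\disp_{K_{23}^B}(\xi)<\infty.
\]
Let $\varepsilon=1/N$ and $1\le b\le B-\varepsilon$.

First apply Theorem \ref{heis} at the point $P_{21}^1\xi$, with $(X,Z,Y)=(K_{12},K_{13},K_{23})$ and $(a,c)=(1,b)$. This gives
\[
\|\eta(b,b)-\eta(b+\varepsilon,b)\|\le C\theta^N.
\]
Next apply it at the point $\xi$, with $(X,Z,Y)=(K_{13},K_{23},K_{21})$ and $(a,c)=(b,1)$. This gives
\[
\|P_{13}^bP_{23}^bP_{21}^1\xi-P_{13}^bP_{23}^{b+\varepsilon}P_{21}^1\xi\|\le C\theta^N.
\]
The map $P_{12}^1P_{13}^{b+\varepsilon}$ is $1$-Lipschitz. Applying it to these two points and using (P2), we get
\[
\|\eta(b+\varepsilon,b)-\eta(b+\varepsilon,b+\varepsilon)\|\le C\theta^N.
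\]
Summing over $b=1,1+\varepsilon,\dots,B-\varepsilon$ yields
\[
\|\eta(1,1)-\eta(B,B)\|\le2C(B-1)N\theta^N.
\]
Letting $N\to\infty$, we conclude that $\eta(1,1)=\eta(B,B)$. This point is fixed by $K_{13}^B$, because $K_{13}$ commutes with $P_{12}^1$. As $B$ is arbitrary, $\eta(1,1)$ is fixed by $x_{13}(A)$.
\end{proof}

\section{Synthesis of the fixed point property}\label{sec-syn}

Let $\Gamma=\St_\Phi(R)$ be as in Theorem \ref{synthesis}, and put $\Omega=\bigcup_{\gamma\in\Phi}K_\gamma$. Fix a set $\Delta$ of simple roots, with positive roots $\Phi^+$. For $\alpha\in\Delta$, put
\[
L_\alpha=K_\alpha\cup K_{-\alpha},\quad
U^\pm=\langle K_{\pm\gamma}:\gamma\in\Phi^+\rangle,\quad
H_\alpha^\pm=\langle K_{\pm\gamma}:\gamma\in\Phi^+\setminus\{\alpha\}\rangle.
\]
By the commutator formula, $U^\pm$ is nilpotent and is the product of its root subgroups, taken in order of height. The same formula shows that $L_\alpha$ normalizes both $H_\alpha^+$ and $H_\alpha^-$, so that $U^\pm=K_{\pm\alpha}H_\alpha^\pm$.

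Given an action of $\Gamma$ on $E$, call $(\xi,\eta)$ an \emph{$\alpha$-pair} if $H_\alpha^+$ fixes $\xi$ and $H_\alpha^-$ fixes $\eta$.

\begin{lemma}\label{pairs}
For every action of $\Gamma$ on $E$ the following hold.
\begin{enumerate}
\item If $(\xi,\eta)$ is an $\alpha$-pair, then $\disp_\Omega(\xi)$ and $\disp_\Omega(\eta)$ are at most $14\|\xi-\eta\|$.
\item We have $\disp_\Omega\le C_\Phi\max_{\beta\in\Delta}\disp_{L_\beta}$, where $C_\Phi$ depends only on $\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each element of $H_\alpha^+\cup H_\alpha^-$ moves $\xi$ and $\eta$ by at most $2\|\xi-\eta\|$. This set contains $K_\gamma$ for every $\gamma\ne\pm\alpha$. Choose a neighbour $\beta$ of $\alpha$ in the Dynkin diagram. Then neither $\beta$ nor $s_\beta\alpha$ equals $\pm\alpha$. By \eqref{weyl}, $K_{\pm\alpha}=w_\beta^{-1}K_{\pm s_\beta\alpha}w_\beta$, so each element of $K_{\pm\alpha}$ is a product of seven elements of $H_\alpha^+\cup H_\alpha^-$.

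(2) Every root is the image of a simple root under a product of simple reflections, so this follows from \eqref{weyl}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{synthesis}]
The groups $U^\pm$ are bounded and nilpotent, so $P_{U^\pm}$ are defined. Let $\mathcal Y\subseteq E\times E$ be the set of all $\alpha$-pairs, for all $\alpha\in\Delta$, with the maximum metric. This set is closed. It is non-empty, since a pair of the form $(P_{U^+}\xi,P_{U^-}\eta)$ is a $\beta$-pair for every $\beta\in\Delta$.

Suppose that $\Gamma$ has no fixed point. Then $F(\xi,\eta)=\|\xi-\eta\|$ is positive on $\mathcal Y$, by Lemma \ref{pairs}(1). For each $n\ge2$, let $y_n=(\xi_n,\eta_n)$ be given by Lemma \ref{select}, and put $d_n=F(y_n)$. Thus
\begin{equation}\label{min}
F(y_n')\ge(1-o(1))d_n\quad\text{whenever $y_n'\in\mathcal Y$ is at distance $O(d_n)$ from $y_n$.}
\end{equation}
Passing to a subsequence, we may assume that all the $y_n$ are $\alpha$-pairs for the same $\alpha$.

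\begin{claim}\label{upgrade}
Let $\beta\in\Delta$. If there are $\beta$-pairs at distance $o(d_n)$ from $y_n$, then $\disp_{L_\beta}(\xi_n)$ and $\disp_{L_\beta}(\eta_n)$ are $o(d_n)$.
\end{claim}

To prove the claim, let $(\xi,\eta)$ be these $\beta$-pairs and let $g$ be an arbitrary sequence in $L_\beta$; we omit their index $n$. It suffices to show that
\[
u=g\xi-\xi\qquad\text{and}\qquad u'=g\eta-\eta
\]
have norm $o(d_n)$. Put $v=\xi-\eta$, so that $\|v\|=(1+o(1))d_n$. Since $g$ normalizes $H_\beta^\pm$, both $(g\xi,g\eta)$ and $\bigl(\frac{\xi+g\xi}2,\frac{\eta+g\eta}2\bigr)$ are $\beta$-pairs. By Lemma \ref{pairs}(1), the latter is at distance $O(d_n)$ from $y_n$. Hence \eqref{min} gives $\|\frac{v+\pi(g)v}2\|\ge(1-o(1))d_n$, and by uniform convexity
\[
\|u-u'\|=\|\pi(g)v-v\|=o(d_n).
\]
Now $(u,u')$ is a $\beta$-pair for the linear action $\pi$. If $K$ is a root subgroup containing $g$, then $p_Ku=P_Kg\xi-P_K\xi=0$. Applying (P1) and Lemma \ref{pairs}(1) to $\pi$, we obtain
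\[
\|u\|=\|u-p_Ku\|\le14\|u-u'\|=o(d_n).
\]
Then $\|u'\|=o(d_n)$ as well, and the claim is proved.

We use the claim twice. Taking $\beta=\alpha$ and recalling that $U^\pm=K_{\pm\alpha}H_\alpha^\pm$, we see that $\disp_{U^+}(\xi_n)$ and $\disp_{U^-}(\eta_n)$ are $o(d_n)$. So $(P_{U^+}\xi_n,P_{U^-}\eta_n)$ is at distance $o(d_n)$ from $y_n$, and the claim now applies to every $\beta\in\Delta$. By Lemma \ref{pairs}(2), $\disp_\Omega(\xi_n)=o(d_n)$. Therefore $P_{U^+}\xi_n$ and $P_{U^-}\xi_n$ are both at distance $o(d_n)$ from $\xi_n$. The pairs $y_n'=(P_{U^+}\xi_n,P_{U^-}\xi_n)$ contradict \eqref{min}.
\end{proof}

\section{Rescaling the $A_2$ Steinberg group}\label{sec-scale}

Let $R=\Z[t_1,\dots,t_m]$ with $m\ge1$. For $r\in R$, let $\ell(r)$ be the least integer $k\ge0$ such that $r$ has degree less than $k$ in each variable and all its coefficients have absolute value less than $2^k$. Define sets of sequences in $R$ by
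\[
A_a=\Bigl\{(r_n)_{n\ge2}:\ \limsup_{n\to\infty}\frac{\ell(r_n)}n\le a\Bigr\},\qquad A=\bigcup_{a\ge0}A_a.
\]

\begin{lemma}\label{ring}
With coordinatewise operations, $A$ is a ring and $(A_a)$ is a divisible filtration, with $M=2^{m+1}$.
\end{lemma}

\begin{proof}
Each coefficient of $rs$ is a sum of at most $\ell(r)^m$ products of coefficients. Thus
\[
\ell(r\pm s)\le\max\{\ell(r),\ell(s)\}+1,\qquad
\ell(rs)\le\ell(r)+\ell(s)+\lceil m\log_2(1+\ell(r))\rceil.
\]
It follows that $A_a$ is an additive group and that $A_aA_c\subseteq A_{a+c}$. Clearly $1\in A_0$.

Put $t_0=2$ and let $k\ge0$ be an integer. Divide $r\in R$ with remainder by $t_0^k,t_1^k,\dots,t_m^k$ in turn, rounding integer quotients towards zero. This gives
\[
r=\sum_{I\subseteq\{0,\dots,m\}}u_Iv_I,\qquad u_I=\prod_{i\in I}t_i^k,
\]
with $\ell(u_I)\le k+1$ and $\ell(v_I)\le\max\{k,\ell(r)-k\}$. Now let $(r_n)\in A_{a+c}$, where by symmetry we may assume $a\le c$. Decompose each $r_n$ in this way, with $k=\lfloor an\rfloor$. The resulting sequences $u_I$ lie in $A_a$, and the sequences $v_I$ lie in $A_c$.
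\end{proof}

\begin{theorem}\label{A2}
The group $\St_{A_2}(R)$ has property $\Fuc$.
\end{theorem}

\begin{proof}
Suppose that it acts on $E$ without a fixed point. For $n\ge2$, the finite set
\[
S_n=\{x_{ij}(r):\ i\ne j,\ \ell(r)\le n\}
\]
contains all $x_{ij}(1)$ and $x_{ij}(t_k)$, and so generates the group. Hence $\disp_{S_n}$ is positive and continuous. Apply Lemma \ref{select} to this function, with parameter $n$, to obtain $\xi_n\in E$, and put $d_n=\disp_{S_n}(\xi_n)$. The rescaled action
\[
\rho_n(g)v=d_n^{-1}\bigl(g(\xi_n+d_nv)-\xi_n\bigr)
\]
is again affine and isometric, and it satisfies
\begin{equation}\label{norm}
\max_{g\in S_n}\|\rho_n(g)0\|=1,\qquad
\max_{g\in S_n}\|\rho_n(g)v-v\|\ge\tfrac12\quad\text{for }\|v\|\le n.
\end{equation}

For $g\in\St_{A_2}(A)$, let $g_n\in\St_{A_2}(R)$ be its image under the map induced by the $n$-th coordinate $A\to R$. Put
\[
|g|=\limsup_{n\to\infty}\|\rho_n(g_n)0\|,\qquad
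\lambda(a)=\sup\{|x_{ij}(r)|:\ i\ne j,\ r\in A_a\}.
\]
Then $|gh|\le|g|+|h|$ and $|g^{-1}|=|g|$. If $r\in A_{1/2}$, then $x_{ij}(r_n)\in S_n$ for large $n$, so $\lambda(1/2)\le1$. By Lemma \ref{ring}, an element of $x_{ik}(A_{2a})$ is a product of $M$ commutators $[x_{ij}(u),x_{jk}(v)]$ with $u,v\in A_a$. Thus $\lambda(2a)\le4M\lambda(a)$. It follows that $\lambda(a)<\infty$ for every $a$, and that $|g|<\infty$ for every $g$.

Fix a non-principal ultrafilter $\mathcal U$. Let $E_{\mathcal U}$ be the ultrapower of $E$, that is, the space of bounded sequences $(v_n)$ with the seminorm $\lim_{\mathcal U}\|v_n\|$, modulo its kernel. This is a uniformly convex Banach space. Since $|g|<\infty$, the formula $g(v_n)=(\rho_n(g_n)v_n)$ defines an affine isometric action of $\St_{A_2}(A)$ on $E_{\mathcal U}$. Since $\lambda(a)<\infty$, all the subgroups $x_{ij}(A_a)$ are bounded.

By Theorem \ref{relative}, $x_{13}(A)$ is bounded, and hence so are its conjugates $x_{ij}(A)$. By Theorem \ref{synthesis}, $\St_{A_2}(A)$ fixes a point $(v_n)\in E_{\mathcal U}$. On the other hand, \eqref{norm} provides for all large $n$ an element $x_{i_nj_n}(r_n)\in S_n$ that moves $v_n$ by at least $\frac12$ under $\rho_n$. Set $r_n=0$ for the remaining $n$, so that $r=(r_n)\in A_1$. The pair $(i_n,j_n)$ takes a constant value $(i,j)$ on a set in $\mathcal U$. Then $x_{ij}(r)$ moves $(v_n)$ by at least $\frac12$, a contradiction.
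\end{proof}

\section{Steinberg groups and elementary Chevalley groups}\label{sec-main}

\begin{proof}[Proof of Theorem \ref{main}]
Property $\Fuc$ passes to quotients, so it is enough to treat $\St_\Phi(R)$ for $R=\Z[t_1,\dots,t_m]$. Fix an action of this group on $E$. By Theorem \ref{synthesis} and \eqref{weyl}, it suffices to find one bounded root subgroup for each root length.

Since $\Phi\ne C_2$, it contains a closed subsystem of type $A_2$. In type $G_2$ take the long roots, and otherwise take the subsystem spanned by two simple roots joined by a single edge. The corresponding root subgroups generate a quotient of $\St_{A_2}(R)$, so they are bounded by Theorem \ref{A2}. This settles the simply laced case. It also shows that the long root subgroups are bounded in types $B_n$ ($n\ge3$), $F_4$ and $G_2$, and that the short ones are bounded in type $C_n$ ($n\ge3$).

In these remaining types, let $\alpha$ be a long simple root and $\beta$ an adjacent short simple root. Put
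\[
q(r,s)=x_{\alpha+\beta}(\pm rs)\,x_{\alpha+2\beta}(\pm rs^2),
\]
with the signs, independent of $r$ and $s$, given by the commutator formula. Outside type $G_2$ we have $q(r,s)=[x_\alpha(r),x_\beta(s)]$, the root $\alpha+\beta$ is short, and $\alpha+2\beta$ is long.

\medskip
\noindent\textbf{Case 1: $\Phi=B_n$ or $F_4$.}
Since $K_\alpha$ is bounded, so is $\{q(r,1):r\in R\}$. Since $K_{\alpha+2\beta}$ is also bounded, so is $K_{\alpha+\beta}$.

\medskip
\noindent\textbf{Case 2: $\Phi=C_n$.}
Here $K_\beta$ and $K_{\alpha+\beta}$ are bounded. Hence, for each fixed $u\in R$, the set $\{x_{\alpha+2\beta}(us^2):s\in R\}$ is bounded. Squaring is additive modulo $2$, so every element of $R$ has the form $\sum_uus_u^2+2s$, where $u$ runs over the $2^m$ square-free monomials. As $2s=(s+1)^2-s^2-1$, the group $K_{\alpha+2\beta}$ is a product of $2^m+3$ bounded sets.

\medskip
\noindent\textbf{Case 3: $\Phi=G_2$.}
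Now $\alpha+2\beta$ is short, and
\[
[x_\alpha(r),x_\beta(s)]\in q(r,s)\,K_{\alpha+3\beta}K_{2\alpha+3\beta}.
\]
The roots $\alpha$, $\alpha+3\beta$ and $2\alpha+3\beta$ are long, so $\{q(r,s):r\in R\}$ is bounded for each fixed $s$. Since
\[
q(rs,1)^{-1}q(r,s)=x_{\alpha+2\beta}\bigl(\pm r(s^2-s)\bigr),
\]
the group $x_{\alpha+2\beta}((s^2-s)R)$ is bounded. Taking $s=2,t_1,\dots,t_m$, we see that $x_{\alpha+2\beta}(J)$ is bounded for the ideal $J=(2,\,t_1^2-t_1,\dots,t_m^2-t_m)$. As $R/J$ is finite, $K_{\alpha+2\beta}$ is bounded.
\end{proof}

\end{document}
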